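# Transitive graphs are not robust: the sharp sensitivity of uniform mixing times

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct 6-regular Cayley graphs on $n$ vertices for which raising some edge weights from $1$ to $1+\varepsilon$ multiplies both the uniform and the total variation mixing time by at least $c\log\log n/\log(1+1/\varepsilon)$. This answers questions of Hermon, of Hermon and Peres, and of Kozma. For the uniform mixing time we prove a matching upper bound on every finite network.

## 1. Introduction

A *network* is a finite connected graph with positive edge weights $w$. Its random walk jumps at rate 1, from $x$ to $y$ with probability proportional to $w(x,y)$. Let $p_t$ be the transition kernel, $\pi$ the stationary law, and $\pi_*=\min_x\pi(x)$. The uniform and total variation mixing times are

$$\tau_\infty=\inf\Big\{t:\max_{x,y}\Big|\frac{p_t(x,y)}{\pi(y)}-1\Big|\le\frac12\Big\},\qquad \tau_1=\inf\Big\{t:\max_x\|p_t(x,\cdot)-\pi\|_{TV}\le\frac14\Big\}.$$

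Clearly $\tau_1\le\tau_\infty$. A family of graphs is *robust* if multiplying edge weights by bounded factors changes the mixing time by a bounded factor.

### Previous results

- The logarithmic Sobolev inequality shows that a bounded perturbation changes $\tau_\infty$ by a factor $O(\log\log(1/\pi_*))$ [2, 9].
- Hermon [6] showed that this factor is attained by highly non-transitive graphs of bounded degree. He asked, for $\tau_\infty$, **"Are transitive graphs robust?"**, and traced the question to Pittet and Saloff-Coste [10]. The answer is yes for perturbations that preserve transitivity [6, 7].
- Ding and Peres [3] asked the same question for $\tau_1$, and Hermon and Peres [8] asked it for transitive graphs of constant degree. Hermon and Kozma [7] found Cayley graphs of *unbounded* degree on which $\tau_1$ changes by a factor $c\log\log\log n$. Their perturbations preserve transitivity, so they do not change the order of $\tau_\infty$.
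- Kozma [9] asked whether the spectral profile bound of [4] can exceed $\tau_\infty$ by a factor $c\log\log n$ on transitive graphs.

To my knowledge, the questions of Hermon, Hermon–Peres and Kozma have remained open.

### New results

**Theorem 1.** For every $\varepsilon\in(0,1]$ and integer $m\ge1$, there are a 6-regular Cayley graph $G$ with $n$ vertices and edge weights $\mathsf w\in\{1,1+\varepsilon\}$ such that

$$\tau_1(G,\mathsf w)\ge c\,m\,\tau_\infty(G),\qquad \log\log n\asymp m\log(1+1/\varepsilon).$$

All constants are absolute. For $\varepsilon=1$, one may replace $(G,\mathsf w)$ by the unweighted graph obtained by subdividing each edge of weight 1 once. The same statements hold for discrete-time lazy walks.

**Theorem 2.** If $(G,w)$ is any network and $w\le w'\le(1+\varepsilon)w$ with $0<\varepsilon\le1$, then

$$\tau_\infty(G,w')\le 10\Big(7+\frac{\log^+\log(1/\pi_*)}{\log(1+1/\varepsilon)}\Big)\tau_\infty(G,w).$$

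Thus transitive graphs of bounded degree are robust for neither $\tau_\infty$ nor $\tau_1$. Moreover, on simple graphs with at most $n$ vertices, the largest factor by which weights in $[1,1+\varepsilon]$ can increase $\tau_\infty$ has order exactly

$$1+\frac{\log\log n}{\log(1+1/\varepsilon)},$$

and 6-regular Cayley graphs attain it. The dependence on $\varepsilon$ appears to be new even without transitivity.

The spectral profile bound dominates $\tau_\infty$ and changes by a bounded factor under bounded perturbations [4, 6, 9]. So Theorem 1 with $\varepsilon=1$ also answers Kozma's question affirmatively.

Our weights are necessarily not translation invariant. We do not address the effect of invariant perturbations on $\tau_1$ in bounded degree.

### Method

We adapt the idea of de Pablo, Lee, Quirós and Ruiz-Cases [1], which builds on Gross [5]. A translation-invariant operator with logarithmic symbol smooths gradually, passing through all $L^p$ spaces in finite time. In [1], this smoothing is transferred to non-invariant operators by comparing the energies $\mathcal E(f^{p-1},f)$ jump by jump for every $p$, instead of only for $p=2$.

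Theorem 2 comes from such a comparison, with the energies weighted by a solution of the unperturbed equation. It shows that the perturbed walk multiplies the integrability exponent by $(1+1/\varepsilon)^2$ in each unperturbed mixing time.

For Theorem 1 we build a finite counterpart of the logarithmic model. It is a walk on a product of $m$ discretized tori of geometrically decreasing dimensions, whose $k$-th eigenvalue is at least $c\log k/T$. All the tori mix simultaneously, in time $O(T)$. The perturbation uses the spreading in each torus to confine the smaller ones, so that they must mix one after another.

## 2. Proof of Theorem 2

Rescale both sets of weights so that $\sum_yw(x,y)=\pi(x)$. Let $P_t$ have generator $\pi(x)^{-1}\sum_yw(x,y)(f(y)-f(x))$. Define $P_t'$ in the same way, with $w'$ in place of $w$ but with the *same* $\pi$. Norms in this section refer to $\pi$.

**Lemma 3 (transfer of smoothing).** Let $r=(1+1/\varepsilon)^2$. For all $p\ge2$ and $t\ge0$,

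$$\|P_t'\|_{p\to pr}\le\|P_t\|_{1\to\infty}^{\frac1p-\frac1{pr}}.$$

*Proof.* Let $f>0$, $q=pr$, $u=P_t'f$ and $h=P_t(f^p)$. We show that $\Phi(t)=\int u^qh^{1-r}\,d\pi$ is nonincreasing. This suffices, because $\Phi(0)=\|f\|_p^p$ and $h\le\|P_t\|_{1\to\infty}\|f\|_p^p$.

Write $\nabla$ for the difference across an edge. Then $-\Phi'=\sum_{\rm edges}(w'\mathsf A+w\mathsf B)$, where

$$\mathsf A=q\,\nabla(u^{q-1}h^{1-r})\,\nabla u,\qquad \mathsf B=-(r-1)\,\nabla(u^qh^{-r})\,\nabla h.$$

Since $q\ge r>1$, the function $u^qh^{1-r}$ is jointly convex, so $\mathsf A+\mathsf B\ge0$. It remains to show that $\mathsf B\ge(1+\varepsilon)|\mathsf A|$ when $\mathsf A<0$.

By homogeneity, assume $(u,h)$ equals $(1,1)$ and $(e^a,e^b)$ at the two endpoints, with $a>0$. The condition $\mathsf A<0$ says that $s:=(r-1)b-(q-1)a>0$. Hence $b>a$, and $s':=rb-qa=s+b-a>s$. Since $\sinh x/x$ increases for $x>0$,

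$$\frac{\mathsf B}{|\mathsf A|}=\frac{(r-1)\sinh(b/2)\sinh(s'/2)}{q\sinh(a/2)\sinh(s/2)}\ge\frac{(r-1)bs'}{qas}=\frac{(s+(q-1)a)(rs+(q-r)a)}{q(r-1)as}.$$

By the AM–GM inequality and $q-1\ge q-r\ge q/2$, the right side is at least

$$1+\frac{2(q-r)+2\sqrt{r(q-1)(q-r)}}{q(r-1)}\ge1+\frac{1+\sqrt r}{r-1}=1+\varepsilon.\qquad\square$$

Let $\tau=\tau_\infty(G,w)$, so that $\|P_\tau\|_{1\to\infty}\le3/2$. Put $k=\lceil\log^+\log(1/\pi_*)/\log r\rceil$. Iterating Lemma 3 and using $\|g\|_\infty\le\pi_*^{-1/q}\|g\|_q$ gives

$$\|P'_{k\tau}\|_{2\to\infty}\le e\,\|P'_{k\tau}\|_{2\to2r^k}\le e\sqrt{3/2}.$$

The spectral gap of $P'$ is at least that of $P$, which is at least $(\log2)/\tau$. Let $\Pi$ denote averaging with respect to $\pi$, and put $\theta=(2k+5)\tau$. By duality,

$$\|P'_\theta-\Pi\|_{1\to\infty}\le\tfrac32e^2\,2^{-5}<\tfrac12.$$

The walk on $(G,w')$, with kernel $\tilde p_t$ and stationary law $\tilde\pi$, is the $P'$-chain slowed down at $x$ by the factor $b(x)=\sum_yw'(x,y)/\pi(x)\in[1,2]$. Comparing occupation times, and using that return probabilities decrease, we get

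$$2\theta\,\tilde p_{4\theta}(x,x)\le\int_{2\theta}^{4\theta}\tilde p_t(x,x)\,dt\le b(x)\int_\theta^{4\theta}P'_t(x,x)\,dt\le9\theta\,\tilde\pi(x).$$

Slowing down reduces the gap by a factor of at most 2. Therefore $\tilde p_{10\theta}(x,x)/\tilde\pi(x)-1\le\frac72\cdot2^{-3}<\frac12$.

The kernel $\tilde p_t(x,y)/\tilde\pi(y)-1$ is positive semidefinite, so its largest absolute value is on the diagonal. Thus $\tau_\infty(G,w')\le10\theta$, which proves Theorem 2. $\square$

## 3. The Cayley graph

### 3.1 Lattices with a cyclic symmetry

For a prime $q$, let $W=\{y\in\mathbb R^{\mathbb Z_q}:\sum_iy_i=0\}$, and define $v_i\in W$ by $v_i(i')=\mathbf 1_{i=i'}-1/q$. These vectors generate a lattice $Z$ of covolume $q^{-1/2}$, with the single relation $\sum_i v_i=0$. In $W^2$, put $v_{1,i}=(v_i,0)$ and $v_{2,i}=(0,v_i)$.

The next lemma is a Minkowski–Hlawka argument with symmetry, in the spirit of [12, 13].

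**Lemma 4.** Let $q$ be a sufficiently large prime and $\ell\ge q^2$. There are a prime $p\le(C\ell)^{2(q-1)}$, an element $\omega\in\mathbb F_p^*$ of order $q$, and $\alpha\in\mathbb F_p$, such that $a_{1,i}=\omega^i$ and $a_{2,i}=\alpha\omega^i$ satisfy:

(a) The homomorphism $Z^2\to\mathbb F_p$ given by $v_{\kappa,i}\mapsto a_{\kappa,i}$ has no nonzero kernel vector of length less than $100\sqrt q\,\ell$.

(b) For every $\xi\in\mathbb F_p^*$, we have $\sum_{\kappa,i}\|\xi a_{\kappa,i}/p\|_{\mathbb R/\mathbb Z}^2\ge cq/\ell^2$.

*Proof.* Let $\gamma$ be a small absolute constant, $d=q-1$ and $L=100\ell/\gamma$. By the Siegel–Walfisz theorem, if $x$ is large and $q\le\log x$, then $[x,2x]$ contains a prime congruent to 1 modulo $q$. Choose such a prime $p\in[L^{2d},2L^{2d}]$, and any $\omega$ of order $q$.

We use the following count. If a lattice of rank $k$ and covolume $V$ contains $k$ independent vectors of length at most $R/k$, then it has at most $(CR/\sqrt k)^k/V$ points of length at most $R$. Indeed, the Voronoi cells of these points lie in the ball of radius $2R$.

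(a) Let $\phi:Z\to\mathbb F_p$ send $v_i$ to $\omega^i$, and let $\zeta$ be a primitive complex $q$-th root of unity. Suppose $z\ne0$ and $\phi(z)=0$. Then $\sum_iz_i\zeta^i$ is a nonzero algebraic integer with norm divisible by $p$. Its conjugates have modulus at most $\sqrt q\,|z|$, so $|z|\ge p^{1/d}/\sqrt q\ge\sqrt q\,L$.

Hence a nonzero kernel vector $(z,z')$ of length at most $\gamma\sqrt q\,L$ has $\phi(z')\ne0$, and it determines $\alpha=-\phi(z)/\phi(z')$. So (a) fails for at most $q(C\gamma L)^{2d}<p/3$ values of $\alpha$.

(b) Let $\Xi$ be the lattice of those $y\in W$ that are congruent modulo $\mathbb Z^q$ to $(\xi\omega^i/p)_i$ for some $\xi$. It contains $\mathbb Z^q\cap W$ with index $p$, so its covolume is $\sqrt q/p$.

Put $R=\gamma\sqrt q/L$. By Minkowski's theorem, $\Xi$ has a nonzero vector of length at most $2\sqrt q/L^2\le R/d$. The cyclic shifts of this vector lie in $\Xi$. They span $W$, because the vector is rational and the $q$-th cyclotomic polynomial is irreducible. Thus $\Xi$ has at most $(C\gamma/L)^dp$ points of length at most $R$.

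Suppose the sum in (b) is at most $R^2$ for some $\xi\neq0$. The shortest representatives of $(\xi\omega^i/p)_i$ and $(\xi\alpha\omega^i/p)_i$ have integer coordinate sums of modulus at most $\sqrt qR<1$. So both lie in $\Xi$, and together they determine $\alpha$. This excludes at most $(C\gamma/L)^{2d}p^2<p/3$ further values of $\alpha$. $\square$

### 3.2 The group

From now on, $B_0$ is a sufficiently large absolute constant. The constants $c,C$ do not depend on $B_0$, $m$ or $\varepsilon$.

Put $B=B_0/\varepsilon^2$, and choose primes $q_j\in[B^{2m-j},2B^{2m-j}]$ for $1\le j\le m$. Thus

$$q_m\ge B_0^m,\qquad q_j/q_k\ge B^{k-j}/2\quad(j<k).$$

Set

$$Q=q_1\cdots q_m,\quad N=\lceil\exp(q_1^2)\rceil,\quad D=QN\le N^2,\quad T=N^{10},\quad\ell_j=\sqrt{T/q_j}.$$

Apply Lemma 4 to $(q_j,\ell_j)$ to obtain $p_j,\omega_j,\alpha_j$. In the ring $H=\prod_j\mathbb F_{p_j}$, let $\omega=(\omega_j)$ and $\alpha=(\alpha_j)$. We call the $j$-th factor *level $j$*. For $e=(\kappa,i)\in E:=\{1,2\}\times\mathbb Z_Q$, define $a_e\in H$ by $a_{1,i}=\omega^i$ and $a_{2,i}=\alpha\omega^i$.

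As in [11], we use a semidirect product to keep the degree bounded. Let $G$ be the Cayley graph of $H\rtimes\mathbb Z_D$, with product $(h,i)(h',i')=(h+\omega^ih',i+i')$ and generators $(0,\pm1)$, $(\pm1,0)$, $(\pm\alpha,0)$. The neighbours of $(h,i)$ are

$$(h,i\pm1),\qquad(h\pm a_{1,i},i),\qquad(h\pm a_{2,i},i).$$

They are distinct by Lemma 4(a). The number of vertices satisfies $q_1^2\le\log n\le Cq_1^3$. Once $B_0$ is fixed, this gives $\log\log n\asymp m\log(1+1/\varepsilon)$.

**Proposition 5.** The graph $G$ is connected, and $\tau_\infty(G)\le CT$.

*Proof.* For $\xi,h\in H$, let $\langle\xi,h\rangle=\sum_j\xi_jh_j/p_j\in\mathbb R/\mathbb Z$. Let $|\xi|^2$ be the average of $\|\langle\xi,a_e\rangle\|_{\mathbb R/\mathbb Z}^2$ over $e\in E$. Then $|\cdot|$ is subadditive and $|\omega\xi|=|\xi|$. We claim that

$$\#\{\xi:|\xi|\le s\}\le\exp(CTs^2).\tag{1}$$

By Lemma 4(b), nonzero elements supported on level $j$ satisfy $|\xi|\ge\delta_j:=c\sqrt{q_j/T}$. By packing balls in $\mathbb R^{2q_j}$, at most $(1+4s/\delta_j)^{2q_j}$ elements supported on level $j$ satisfy $|\xi|\le2s$. If $\delta_j>2s$, only zero does.

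Choose $i\equiv1\pmod{q_j}$ with $i\equiv0$ modulo every other $q_k$. Then $\omega^i\xi-\xi$ is supported on level $j$, determines $\xi_j$, and satisfies $|\omega^i\xi-\xi|\le2|\xi|$. So the count in (1) is at most

$$\prod_{j:\delta_j\le2s}(1+4s/\delta_j)^{2q_j}\le\exp\Big(CTs\sum_{j:\delta_j\le2s}\delta_j\Big).$$

The $\delta_j$ decrease geometrically, and (1) follows.

On functions $\exp(2\pi\sqrt{-1}\langle\xi,h\rangle)\varphi(i)$, the nonnegative Laplacian of $G$ acts as the Laplacian of the cycle $\mathbb Z_D$ plus the potential

$$V_\xi(i)=\sum_\kappa\big(2-2\cos2\pi\langle\xi,a_{\kappa,i}\rangle\big).$$

This potential is nonnegative and has mean at least $32|\xi|^2$. By comparison with the cycle, all eigenvalues of this block except the lowest are at least $cD^{-2}$.

The lowest eigenvalue is at least $c\min(|\xi|^2,D^{-2})$. Indeed, if $|\varphi|^2$ has mean 1 and $|\nabla\varphi|^2$ has mean at most $(2D)^{-2}$, then $|\varphi|\ge1/2$ everywhere.

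By transitivity,

$$\max_{x,y}|np_t(x,y)-1|=\operatorname{tr}p_t-1\le\sum_{\xi\ne0}\exp(-ct|\xi|^2)+n\exp(-ct/D^2).$$

By (1), the $k$-th smallest value of $|\xi|^2$ is at least $c\log k/T$. When $t$ is a large constant times $T$, the sum is at most $\sum_{k\ge2}k^{-3}<1/4$. The last term is also less than $1/4$, since $T/D^2\ge N^6$.

The inequality $(1-\lambda/2)^t\le\exp(-\lambda t/2)$ for $\lambda\in[0,2]$ gives the same result for the lazy walk. $\square$

## 4. A slow walk on the abelian group $H$

### 4.1 Coordinates

Let $W_j,Z_j$ be the spaces of §3.1 for $q=q_j$. Let $\Lambda_j$ be $\ell_j^{-1}$ times the kernel in Lemma 4(a). We identify $\mathbb F_{p_j}$ with the subgroup $\ell_j^{-1}Z_j^2/\Lambda_j$ of the torus $W_j^2/\Lambda_j$.

Adding $a_e$ translates each level $j$ by $v_e/\ell_j$, where the index $i$ is read modulo $q_j$. Let $\partial_e$ be the derivative along this translation vector on the product of the tori.

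The ball $|y_j|<50\sqrt{q_j}$ embeds in the $j$-th torus. On this ball, write $y_j(e)$ for the coordinate of $y_j$ indexed by $(\kappa,i\bmod q_j)$.

Let $\mathbb E$ denote the average over $e\in E$, and $\mathbb E_\kappa$ the average over $i$ with $\kappa$ fixed. By the Chinese remainder theorem, **functions of $e$ belonging to different levels are independent under $\mathbb E_\kappa$**. For $g:\mathbb R\to\mathbb R$, define the centred function

$$g_j^\circ(e)=g(y_j(e))-\mathbb E_\kappa g(y_j).$$

Direct differentiation gives

$$\partial_e\,\mathbb Eg(y_j)=\frac{(g')_j^\circ(e)}{2q_j\ell_j},\qquad \partial_e\,g_j^\circ(e)=\frac1{\ell_j}\sum_{i'\in\mathbb Z_{q_j}}v_i(i')^2g'(y_j(\kappa,i')).\tag{2}$$

The second expression is nonnegative if $g'\ge0$. Its $\mathbb E_\kappa$-mean is $\ell_j^{-1}(1-1/q_j)\,\mathbb E_\kappa g'(y_j)$.

For $b\in\{1,2\}$, put

$$F_{j,b}=\mathbb E\cosh(by_j),\qquad\rho_j=F_{j,1},$$

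with $\rho_j=\infty$ outside the ball. Since $\cosh y\ge1+y^2/2$, the condition $\rho_j\le4$ implies $|y_j|^2\le12q_j$.

Define the subsets of $H$

$$U=\{|y_j(e)|\le\tfrac12\text{ for all }j,e\},\qquad A=\{\rho_m\le4\}.$$

They satisfy

$$|U|\ge\exp(-Cq_1)|H|,\qquad|A|\le|H|/10.\tag{3}$$

For the first bound, consider at level $j$ the points $\ell_j^{-1}\sum_{\kappa}\sum_{i\ne0}n_{\kappa,i}v_{\kappa,i}$ with integers $0\le n_{\kappa,i}\le\ell_j/2$. They are distinct in the torus and have coordinates in $[-\frac12,\frac12]$. Their number is at least $(\ell_j/2)^{2(q_j-1)}\ge\exp(-Cq_j)p_j$.

For the second bound, take $z\in\ell_m^{-1}Z_m^2$ with $7\sqrt{q_m}\le|z|\le8\sqrt{q_m}$. The translates of $A$ by $0,z,\dots,9z$ are disjoint, by Lemma 4(a).

### 4.2 The weights

Fix a smooth function $\eta$ with values in $[0,1]$, equal to 1 on $(-\infty,3]$ and to 0 on $[4,\infty]$. Set

$$\eta_j=\eta(\rho_j),\qquad\beta_j=\eta_j\prod_{l<j}(1-\eta_l),\qquad u_j=\tanh_j^\circ.$$

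For $j<k$, set $\gamma_{jk}=\gamma_{kj}=2^{j-k}\beta_j\eta_k$, and define

$$w_e=1+\frac\varepsilon2-\frac\varepsilon8\sum_{j<k}\gamma_{jk}\,u_j(e)u_k(e).$$

Each summand extends by zero to a smooth function on the product of the tori. Since $\sum_j\beta_j\le1$ and $|u_j|\le2$, we have $1\le w_e\le1+\varepsilon$.

Write $\nabla_eg(h)=g(h+a_e)-g(h)$. Let $X$ be the Markov chain on $H$ with generator

$$\bar{\mathcal L}g(h)=\frac1Q\sum_{e\in E}\big[(w_e\nabla_eg)(h)-(w_e\nabla_eg)(h-a_e)\big].$$

It is reversible with respect to the uniform measure.

On $\{\rho_j\le4\}$, every coordinate satisfies $\cosh y_j(e)\le8q_j$. Hence the derivatives of order at most three of $w_e$, $\eta_k$ and $\eta_kF_{k,b}$ are bounded by $q_1^C$. Each step has length at most $\sqrt{2q_1/T}$. At points with $\rho_k<5/2$, Taylor's formula therefore gives

$$\big|\bar{\mathcal L}F_{k,b}-2\,\mathbb E\,\partial_e(w_e\partial_eF_{k,b})\big|\le q_1^CT^{-3/2}\le1/T.\tag{4}$$

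### 4.3 Each level confines the next

**Lemma 6.** If $Y$ has mean zero and $\mathbb E\cosh Y\le8$, then

$$\operatorname{Cov}(\sinh Y,\tanh Y)\ge c\,(\mathbb E\cosh Y-1).$$

*Proof.* Choose $\mu$ with $\tanh\mu=\mathbb E\tanh Y$. Jensen's inequality gives $\operatorname{sech}^2\mu\ge\mathbb E\operatorname{sech}^2Y\ge1/64$, so $|\mu|\le3$. For such $\mu$ and all $y$,

$$(\sinh y-\sinh\mu)(\tanh y-\tanh\mu)\ge c\big(\cosh y-\cosh\mu-(y-\mu)\sinh\mu\big).$$

Indeed, the ratio of the two expressions extends to a positive continuous function on $[-\infty,\infty]\times[-3,3]$. It equals $2\operatorname{sech}^2\mu$ at $y=\mu$, and $1\mp\tanh\mu$ at $y=\pm\infty$. Now take expectations and use $\cosh\mu-\mu\sinh\mu\le1$. $\square$

**Lemma 7.** At every point of $H$ with $\rho_k<5/2$:

(a) $\bar{\mathcal L}F_{k,b}\le CF_{k,b}/T$ for $b=1,2$.

(b) If $k\ge2$, $\rho_{k-1}\le3$ and $\rho_k\ge3/2$, then $\bar{\mathcal L}\rho_k\le0$.

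*Proof.* Write $F=F_{k,b}$ and $s=(b\sinh(b\,\cdot))_k^\circ$. By (2), (4) and $T=q_k\ell_k^2$,

$$T\bar{\mathcal L}F\le1+\ell_k\mathbb E[w_e\partial_es]+\ell_k\mathbb E[s\,\partial_ew_e]\le1+8F+\ell_k\mathbb E[s\,\partial_ew_e].\tag{5}$$

Expand $\mathbb E_\kappa[s\,\partial_e(\gamma_{jj'}u_ju_{j'})]$ by the product rule. By independence, a term vanishes if one of its centred factors is the only factor from its level. There are two kinds of term.

- The term $\gamma_{jj'}\mathbb E_\kappa[s\,(\partial_eu_j)\,u_{j'}]$ vanishes unless $j'=k$. The same holds with $j$ and $j'$ exchanged.
- Differentiating $\gamma_{jj'}$ through $\rho_l$ gives a multiple of $\mathbb E_\kappa[s\,\sinh_l^\circ\,u_ju_{j'}]$. This vanishes unless $\{j,j'\}=\{k,l\}$.

Consequently,

$$\ell_k\mathbb E_\kappa[s\,\partial_ew_e]=-\frac\varepsilon8\,\mathbb E_\kappa[su_k]\,S_\kappa,\tag{6}$$

where

$$S_\kappa=\sum_{j\ne k}\sqrt{\frac{q_j}{q_k}}\left(\gamma_{jk}\Big(1-\frac1{q_j}\Big)\mathbb E_\kappa\operatorname{sech}^2y_j+\frac{\partial\gamma_{jk}}{\partial\rho_j}\,\frac{\mathbb E_\kappa[\sinh_j^\circ u_j]}{2q_j}\right).$$

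Only levels with $\rho_j\le4$ contribute. For these, $\mathbb E_\kappa\cosh y_j\le8$, so $\mathbb E_\kappa\operatorname{sech}^2y_j\ge1/64$ and $|\mathbb E_\kappa[\sinh_j^\circ u_j]|\le16$. Also $|\partial\gamma_{jk}/\partial\rho_j|\le C$ and $\sum_j(q_jq_k)^{-1/2}\le1$. Thus

$$S_\kappa\ge\frac1{128}\sum_{j<k}\beta_j2^{j-k}\sqrt{q_j/q_k}-C\ge c\sqrt B\sum_{j<k}\beta_j-C.$$

The factor $\mathbb E_\kappa[su_k]$ is the covariance of two increasing functions of $y_k(e)$, and it lies in $[0,CF]$. Since $S_\kappa\ge-C$, part (a) follows from (5) and (6).

In case (b), $\eta_{k-1}=1$, so $\sum_{j<k}\beta_j=1-\prod_{j<k}(1-\eta_j)=1$. Hence $\varepsilon S_\kappa\ge c\sqrt{B_0}$. Lemma 6 applies, because $\mathbb E_\kappa y_k=0$ and $\mathbb E_\kappa\cosh y_k\le5$. It gives

$$T\bar{\mathcal L}\rho_k\le C-c\sqrt{B_0}\,(\rho_k-1),$$

which is negative for large $B_0$. $\square$

Fix $\delta=10^{-4}$. We write $\mathbf P,\mathbf E$ for probability and expectation over trajectories.

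**Proposition 8.** There is an absolute constant $c_1\in(0,1]$ such that, with $t_*=c_1mT$, every $h\in U$ satisfies

$$\mathbf P_h\big(\rho_m(X_t)\le3\text{ for all }t\le t_*\big)\ge1-\delta.$$

*Proof.* Let $\sigma_0=0$ and $\sigma_k=\inf\{t:\rho_k(X_t)\ge5/2\}$. Initially $\rho_k<3/2$ and $F_{k,2}<2$. A jump multiplies $\rho_k$ by at most $\exp(1/\ell_k)$, so up to time $\sigma_k$ each jump increases $\rho_k$ by at most $1/20$.

Lemma 7(a) and Gronwall's inequality give $\mathbf EF_{k,2}(X_{t\wedge\sigma_k})\le2\exp(Ct/T)$. Consider the martingale

$$M_k(t)=\rho_k(X_{t\wedge\sigma_k})-\rho_k(X_0)-\int_0^{t\wedge\sigma_k}\bar{\mathcal L}\rho_k(X_s)\,ds.$$

By (2) and Taylor's formula, its predictable quadratic variation grows at rate at most

$$\frac{C\,\mathbb E(\sinh_k^\circ)^2}{q_k^2\ell_k^2}+\frac{q_1^C}{T^2}\le\frac{CF_{k,2}}{q_kT}.$$

Hence $\mathbf EM_k(mT)^2\le\exp(Cm)/q_k$. By Doob's inequality, outside an event of probability $100m\exp(Cm)B_0^{-m}\le\delta$, we have $|M_k|\le1/10$ on $[0,mT]$ for every $k$. Assume that these bounds hold.

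Let $k\ge2$. Before time $\min(\sigma_{k-1},\sigma_k,mT)$, the drift of $\rho_k$ is nonpositive whenever $\rho_k\ge3/2$. Considering the last upcrossing of $3/2$, we find that up to and including this time,

$$\rho_k\le\tfrac32+\tfrac1{20}+\tfrac15=\tfrac74.$$

So if $\sigma_k\le mT$, then $\sigma_{k-1}<\sigma_k$ and $\rho_k(X_{\sigma_{k-1}})\le7/4$. This also holds for $k=1$. Lemma 7(a) then gives

$$\tfrac52-\tfrac74\le C(\sigma_k-\sigma_{k-1})/T+\tfrac15,$$

so $\sigma_k-\sigma_{k-1}\ge c_1T$. Either $\sigma_m>mT$, or this bound applies to every $k\le m$. In both cases $\sigma_m\ge c_1mT$. $\square$

## 5. Proof of Theorem 1

### 5.1 Two-valued weights on $G$

Write $i\in\{0,\dots,D-1\}$ as $i=\bar i+Qs$, with $0\le\bar i<Q$ and $0\le s<N$. For $e=(\kappa,\bar i)$ and $h\in H$, let $\vartheta=N(w_e(h)-1)/\varepsilon\in[0,N]$. On the edge joining $(h,i)$ to $(h+a_e,i)$, define

$$\mathsf w=1+\varepsilon\mathbf 1_{\{\vartheta\ge s+1\}},\qquad\hat w=1+\varepsilon\min\{1,(\vartheta-s)_+\}.$$

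On the edges joining $(h,i)$ to $(h,i+1)$, put $\mathsf w=\hat w=1$. The weights $\mathsf w$ are those of Theorem 1, and $\hat w$ is auxiliary. For fixed $h$ and $e$:

- the average of $\hat w$ over $s$ is exactly $w_e(h)$;
- $\mathsf w\ne\hat w$ for at most one value of $s$.

Let $\mathcal L_{\mathsf w}g(x)=\sum_{y\sim x}\mathsf w(x,y)(g(y)-g(x))$, and define $\mathcal L_{\hat w}$ likewise. Below, norms are in $L^2$ of the uniform probability measure. Functions on $H$ are regarded as functions on $G$ that do not depend on $i$.

**Lemma 9.** Let $f=\eta_m$. For all $t\ge0$,

$$\|\exp(t\mathcal L_{\mathsf w})f-\exp(t\bar{\mathcal L})f\|^2\le1/N.$$

*Proof.* Let $\mathcal E(z)=n^{-1}\sum_{\rm edges}(\nabla z)^2$. For a function on $H$, this equals $Q^{-1}\sum_e\|\nabla_ez\|^2$.

Put $g=\exp(t\bar{\mathcal L})f$. Since $w_e\ge1$ and $\|f\|\le1$, we have $\int_0^\infty\mathcal E(g)\,dt\le1/2$. By §4.2, one step changes $f$ and each $w_e$ by at most $\varsigma:=q_1^CT^{-1/2}$.

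The translate $g(\cdot+a_e)$ solves the same equation as $g$, with translated weights. Subtracting the two equations and pairing with $\nabla_eg$ gives

$$\frac d{dt}\|\nabla_eg\|^2\le-2\mathcal E(\nabla_eg)+2\varsigma\sqrt{\mathcal E(g)\mathcal E(\nabla_eg)}\le-\mathcal E(\nabla_eg)+\varsigma^2\mathcal E(g).$$

Therefore $\int_0^\infty\|\nabla_e\nabla_eg\|^2dt\le Q\int_0^\infty\mathcal E(\nabla_eg)\,dt\le2Q\varsigma^2$.

One step in $h$ changes $\hat w$ by at most $N\varsigma$. So, with $e=(\kappa,\bar i)$,

$$|\mathcal L_{\hat w}g(h,i)|\le\sum_\kappa\big(2|\nabla_e\nabla_eg|+N\varsigma|\nabla_eg|\big)(h-a_e).$$

The average of $\mathcal L_{\hat w}g(h,i)$ over $i$ is $\bar{\mathcal L}g(h)$. Thus $R=\mathcal L_{\hat w}g-\bar{\mathcal L}g$ has mean zero on each cycle $\{h\}\times\mathbb Z_D$, and

$$\int_0^\infty\|R\|^2dt\le\int_0^\infty\|\mathcal L_{\hat w}g\|^2dt\le CN^2\varsigma^2.$$

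Now let $z=\exp(t\mathcal L_{\mathsf w})f-g$. It vanishes at time zero and satisfies

$$\partial_tz=\mathcal L_{\mathsf w}z+(\mathcal L_{\mathsf w}-\mathcal L_{\hat w})g+R.$$

The Poincaré inequality on the cycle gives $|\langle R,z\rangle|\le D\|R\|\sqrt{\mathcal E(z)}$. The two weights differ for at most one $s$ out of $N$, and $g$ does not depend on $s$. Hence

$$|\langle(\mathcal L_{\mathsf w}-\mathcal L_{\hat w})g,z\rangle|\le\sqrt{\mathcal E(g)\mathcal E(z)/N}.$$

Since $\langle\mathcal L_{\mathsf w}z,z\rangle\le-\mathcal E(z)$, we obtain $\frac d{dt}\|z\|^2\le\mathcal E(g)/N+D^2\|R\|^2$. Integrating,

$$\|z\|^2\le\frac1{2N}+CN^6\varsigma^2\le\frac1N.\qquad\square$$

### 5.2 The lower bound on mixing

Let $Y$ have generator $\mathcal L_{\mathsf w}$ and start uniformly on $U\times\mathbb Z_D$. By (3), its initial density has norm at most $\exp(Cq_1)\le\delta\sqrt N$.

Put $\tilde A=A\times\mathbb Z_D$. We have $f\le\mathbf 1_{\tilde A}$, and $f=1$ when $\rho_m\le3$. So Proposition 8 and Lemma 9 give

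$$\mathbf P(Y_t\notin\tilde A)\le2\delta\qquad(0\le t\le t_*).\tag{7}$$

It remains to pass from $Y$ to the walks in the theorem. Let $(x_k)$ be the jump chain of $Y$, let $K=\lfloor t_*\rfloor$, and let $J=\#\{k<K:x_k\notin\tilde A\}$.

Given the jump chain, the holding times are independent exponentials with means in $[1/12,1/6]$. So the sum $S$ of the first $K$ of them satisfies $\mathbf E(S-t_*)_+\le\sqrt K$. By (7), $\mathbf EJ/12\le2\delta t_*+\sqrt K$, and hence

$$\mathbf EJ\le30\delta K.$$

Consider any of the perturbed walks in Theorem 1 (weighted or subdivided, continuous-time or lazy), with the same initial law as $Y$. List the vertices of $G$ that it visits, deleting consecutive repetitions. This sequence has the law of $(x_k)$. In the subdivided case, the reason is that an attempt to cross a subdivided edge succeeds with probability $1/2$.

Given the past, each step of this sequence has expected duration at most 8. By Chebyshev's inequality, the first $K$ steps take time at least $K/2$ with probability at least $1-4/K$.

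Let $A'$ be $\tilde A$, together with the adjacent midpoints in the subdivided case. The expected time spent outside $A'$ before time $K/2$ is at most $240\delta K+3$. So for some $t\in[K/4,K/2]$, the walk lies in $A'$ with probability at least $1-1000\delta=0.9$.

On the other hand, the stationary measure of $A'$ is at most $18|\tilde A|/(6n)\le0.3$, by (3). Hence $\tau_1\ge K/4\ge cmT$. Together with Proposition 5, this proves Theorem 1. $\square$
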